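\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rt}{\bullet}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\counterwithin*{paragraph}{section}
\renewcommand{\theparagraph}{\thesection.\arabic{paragraph}}

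\title{Doubling method for endogeny of recursive tree processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of a monotone, translation-equivariant recursive distributional equation is endogenous as soon as its translates attract the nearby laws with comparable tails. No tail decay, rate of convergence, compactness or continuity is assumed, and the process may be vector-valued. The cut-off criterion of Kleptsyn and Triestino requires a superexponential estimate. We also show that this estimate cannot just be deleted from their hypotheses: it can be weakened, but no exponential rate is enough.
\end{abstract}

\section{Introduction}

A \emph{recursive distributional equation} (RDE) asks for a law such that
\[
X\stackrel{d}{=}R(X_1,\ldots,X_d;\xi),
\]
where the $X_i$ are copies of $X$, the law of $\xi$ is prescribed, and the variables on the right are independent. Equations of this kind describe branching structures, random metrics and mean-field optimization problems; see the survey of Aldous and Bandyopadhyay~\cite{AB}. Unfolding a solution along a tree gives an \emph{invariant recursive tree process} (RTP) $\{(X_t,\xi_t)\}_{t\in\T}$. The process is \emph{endogenous} when its value at the root is a function of the environment $\{\xi_t\}$.

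Endogeny is equivalent to a uniqueness property of a bivariate equation \cite{AB,MSS1}, which is usually much harder to study than the RDE itself. For monotone $R$ there is a shortcut: the largest and smallest solutions on a compact ordered space are endogenous (see \cite[Lemma~15]{AB} and \cite{MSS2}). Monotonicity is also used in \cite{FGS} for random dynamical systems with an attracting law and in \cite{MS} for minimax recursions, and Cs\'oka \cite{Cs} has described the weak closure of the endogenous monotone recursions. However, when $R$ also commutes with translations, the solutions come in lines, and no finite solution is extremal.

The closest work to ours is that of Kleptsyn and Triestino \cite{KT}, who treat this situation by the cut-off method of \cite{KKT}. They assume that the translates of a solution $\bmu$ attract a class of laws that is stable under upper cut-offs, and that the attraction is uniform on a compact neighbourhood of~$\bmu$. They also assume that cutting $\bmu$ at height $a$ displaces the limit by an amount $\Delta(a)$ that decays \emph{superexponentially}. As they observe, the last assumption rules out natural models with exponential tails.

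Our main result is that attraction is enough. The assumptions are written out in \S\,\ref{s:assumptions}.

\begin{thm}[Endogeny via attraction]\label{t:main}
Let $R$ be monotone and commute with translations, and let $\bmu$ be a solution on $\R^r$, $r\ge1$. Suppose that every law in some weak neighbourhood of $\bmu$, with tails at most twice those of $\bmu$, converges under iteration to a translate of $\bmu$ (assumptions \textup{(A1)--(A4)}). Then the invariant RTP associated with $\bmu$ is endogenous.
\end{thm}

The same proof gives a necessary and sufficient condition, which involves only two orbits of the univariate operator.

\begin{thm}\label{t:iff}
Assume \textup{(A1)--(A3)}, and let $X_\rt,X'_\rt$ be the root values of two copies of the RTP that are conditionally independent given the environment. The RTP is endogenous if and only if the laws of $X_\rt\vee X'_\rt$ and $X_\rt\wedge X'_\rt$ both converge under iteration to translates of $\bmu$.
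\end{thm}

The attracted classes in both applications of \cite{KT} contain all the laws required in Theorem~\ref{t:main}. Their abstract theorem allows smaller classes, so one may ask whether the superexponential assumption can be deleted from it as it stands. The answer is no. Below, (C1)--(C4) are the remaining hypotheses of \cite{KT}, recalled in \S\,\ref{s:C}; (C3) is the uniformity and (C4) the superexponential decay.

\begin{thm}[Cut-offs]\label{t:cut}\
\begin{enumerate}[\upshape(i)]
\item Assume $r=1$, \textup{(A1)--(A3)}, \textup{(C1)} and \textup{(C2)}. If $\liminf_{a\to+\infty}a^{-1}\log\Delta(a)=-\infty$, then the RTP is endogenous.
\item For every $\beta>0$ there is a non-endogenous RTP, with $r=1$ and $d=\infty$, that satisfies \textup{(A1)--(A3)} and \textup{(C1)--(C3)} and has $\Delta(a)=\beta^{-1}\log(1+2e^{-\beta a})$.
\item Assume \textup{(A1)--(A3)} and $d<\infty$. Suppose that the solution on $\R^r$ is unique up to translation, that the orbit of the Dirac mass $\delta_0$ converges, and that the orbits of the laws of $X_\rt\wedge0$ and $X_\rt\vee0$ are tight. Then the RTP is endogenous.
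\end{enumerate}
\end{thm}

Part (i) contains \cite[Thm.~1]{KT}, and part (ii) shows that its rate is sharp. Part (iii) needs no rate, because it controls a cut-off from each side.

Theorem~\ref{t:main} turns known convergence theorems into endogeny with no further estimates. We give two illustrations.

\begin{thm}\label{t:ex}
The invariant RTP is endogenous in the following cases:
\begin{enumerate}[\upshape(i)]
\item cascade metrics on a non-pivotal hierarchical graph, if the logarithm of the random factor has a continuous positive density tending to zero at infinity;
\item the mean-field minimum weight $k$-factor problem in pseudo-dimension $1$, for every $k\ge1$.
\end{enumerate}
\end{thm}

In \cite{KT}, the first model is treated under a Gaussian tail condition, and the second in pseudo-dimension greater than~$1$. In (ii), the case $k=1$ is a theorem of Bandyopadhyay \cite{B}. The case $k\ge2$, which includes the travelling salesman problem, was left open in \cite{K}.

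Section~\ref{s:defs} fixes notation and assumptions. Section~\ref{s:doubling} reduces Theorems~\ref{t:main} and~\ref{t:iff} to a comparison between maxima and minima of independent vectors, which is proved in Section~\ref{s:comparison}. Theorems~\ref{t:cut} and~\ref{t:ex} are proved in Sections~\ref{s:cut} and~\ref{s:ex}.

\section{Definitions and assumptions}\label{s:defs}

\paragraph{Recursive distributional equations --}
Fix $r\ge1$ and $d\in\{1,2,\dots,\infty\}$. We order $\bar E=[-\infty,\infty]^r$ coordinatewise and write $\vee,\wedge$ for the coordinatewise maximum and minimum. For $c\in\R$, the point $x+c$ is obtained by adding $c$ to every coordinate of $x$. Let $\cP$ be the space of laws on $\bar E$ with the weak topology, and $\cP_0$ the subset of laws on $\R^r$. The translate of $\nu$ by $c$ is denoted $T_c\nu$.

Let $m$ be a law on a standard Borel space $\Xi$, and let $R:\bar E^d\times\Xi\to\bar E$ be a Borel map. Put
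\[
\Phi[\nu]=R_*(\nu^{\otimes d}\otimes m).
\]
A \emph{solution} is a fixed point of $\Phi$, and the \emph{orbit} of $\nu$ is the sequence $\Phi^n[\nu]$.

We write $\nu\preceq\nu'$ if the two laws have a coupling with $Y\le Y'$. By Strassen's theorem, this is equivalent to $\nu(G)\le\nu'(G)$ for every increasing Borel set $G$, and the relation is preserved by weak limits; see \cite{KKO}. If $Y\le Y'$ have the same law, then $Y=Y'$ almost surely, as one sees by taking the expected arctangent of each coordinate.

\paragraph{Invariant recursive tree processes --}
Let $\T$ be the $d$-ary tree with root $\rt$. Write $\|t\|$ for the depth of $t$, and $t1,t2,\dots$ for its children. The \emph{environment} $\{\xi_t\}$ is i.i.d.\ with law $m$. It generates a $\sigma$-field $\mF$, and the $\xi_t$ with $\|t\|<n$ generate $\mF_n$. For a family $Y=\{Y_t\}$ of elements of $\bar E$, define a new family $\mR Y$ by
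\[
(\mR Y)_t=R(Y_{t1},Y_{t2},\dots;\xi_t).
\]
An \emph{invariant RTP with marginal} $\bmu$ is a random family $X$ such that $\mR X=X$ almost surely and, for every $n$, the $X_t$ with $\|t\|=n$ are i.i.d.\ with law $\bmu$ and independent of $\mF_n$. It exists for every solution $\bmu$ by Kolmogorov's theorem, and these conditions determine the joint law of $(X,\xi)$. In particular, $\bmu$ determines the conditional law
\[
\eta=\bP(X_\rt\in\cdot\mid\mF)
\]
as a function of the environment. The process is endogenous if and only if $\eta$ is almost surely a Dirac mass.

\paragraph{Copies and covariant families --}
As in \cite[Thm.~11]{AB} and \cite{MSS1}, we work with several versions of $X$ over one environment. By \emph{copies} $X^1,\dots,X^N$ we always mean processes that are conditionally independent given $\mF$, each with the conditional law of $X$. Endogeny holds if and only if $X_\rt=X'_\rt$ almost surely for two copies $X,X'$.

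The restrictions of $(X,\xi)$ to the subtrees rooted at depth $n$ are i.i.d., distributed as $(X,\xi)$, and independent of $\mF_n$. Hence, given $\mF$, these restrictions are independent, and the conditional law of each is a fixed function of the environment in its subtree. It follows that $(X^1,\dots,X^N,\xi)$ has the same subtree property as $(X,\xi)$.

\begin{dfn}
A family $Y$ is \emph{covariant} if $Y_t$ is a measurable function, the same for all $t$, of the restriction of $(X^1,\dots,X^N,\xi)$ to the subtree rooted at $t$. The common law of the $Y_t$ is denoted $\law(Y)$.
\end{dfn}

Maxima, minima, translates and pointwise limits of covariant families are covariant. If $Y$ is covariant, then so is $\mR Y$, and $\law(\mR Y)=\Phi[\law(Y)]$. A covariant family with $\mR Y=Y$ is an invariant RTP.

\paragraph{Assumptions --}\label{s:assumptions}
The first three assumptions stand throughout the paper.
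\begin{enumerate}[(A1)]
\item $R$ is non-decreasing in $(x_1,x_2,\dots)$.
\item $R(x_1+c,x_2+c,\dots;\xi)=R(x_1,x_2,\dots;\xi)+c$ for every $c\in\R$.
\item A solution $\bmu\in\cP_0$ is given.
\end{enumerate}
Thus $\Phi$ preserves $\preceq$, every $\bmu_c:=T_c\bmu$ is a solution, and
\begin{equation}\label{eq:lattice}
\mR(Y\vee Y')\ge\mR Y\vee\mR Y',\qquad \mR(Y\wedge Y')\le\mR Y\wedge\mR Y'.
\end{equation}
The \emph{basin} $\cB$ is the set of laws $\nu$ whose orbit converges weakly to $\bmu_c$ for some $c\in\R$. We call $c=\tc(\nu)$ the \emph{center} of $\nu$. It is non-decreasing in $\nu$, and $\tc(T_c\nu)=\tc(\nu)+c$.
\begin{enumerate}[(A1)]\setcounter{enumi}{3}
\item There is a neighbourhood of $\bmu$ in $\cP_0$ in which $\cB$ contains every $\nu$ such that, for all coordinates $i\le r$ and all $y\in\R$,
\[
\nu\{x:x_i>y\}\le2\bmu\{x:x_i>y\},\qquad \nu\{x:x_i<y\}\le2\bmu\{x:x_i<y\}.
\]
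\end{enumerate}

\paragraph{The cut-off assumptions --}\label{s:C}
Let $r=1$, and let $\Phi_a$ be the operator associated with $\min(R,a)$. Besides (A1)--(A3), the hypotheses of \cite[Thm.~1]{KT} are the following. They play no role before Section~\ref{s:cut}.
\begin{enumerate}[(C1)]
\item There is a set $\cQ\subset\cP$ containing $\bmu$ and all $\delta_a$, $a\in\R$, with a metric $d_\cQ$ whose topology is at least as fine as the weak one. Translations act continuously on $\cQ$, and $\Phi$ and all the $\Phi_a$ map $\cQ$ continuously into itself.
\item The orbit of every $\nu\in\cQ$ converges in $d_\cQ$ to a translate of $\bmu$.
\item On some compact neighbourhood of $\bmu$ in $\cQ$, this convergence is uniform and $\tc$ is continuous.
\item The function $\Delta(a):=-\tc(\Phi_a[\bmu])$ is $o(e^{-\beta a})$ as $a\to+\infty$, for every $\beta>0$.
\end{enumerate}

\section{The doubling method}\label{s:doubling}

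\paragraph{Sketch of the argument --}
The maximum of two copies is a subsolution, and we iterate it upwards, as in Perron's method. If its law is in the basin, the limit is a version of the same process translated by some $a$, and $a>0$ unless the copies coincide. Every doubling of the number of copies then adds $a$, so the maximum of $2^j$ copies generates a translation by $ja$. Likewise, their minimum generates a translation by $-jb$.

The same facts force both tails of $\eta$ to be doubly exponential. This keeps the maximum and the minimum too close to each other to generate translates at distance $j(a+b)$. The contradiction extends the classical fact that no non-degenerate law is stable, up to translation, under both maxima and minima.

\paragraph{The key statement --}
To stay near $\bmu$, we shift one of the copies. For $s\ge0$, put
\[
\mu_s^+=\law\bigl(X\vee(X'-s)\bigr),\qquad\mu_s^-=\law\bigl(X\wedge(X'+s)\bigr).
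\]

\begin{prop}\label{p:main}
Assume \textup{(A1)--(A3)}, and let $s\ge0$. If $\mu_s^+$ and $\mu_s^-$ belong to $\cB$, then $X'_\rt\le X_\rt+s$ almost surely.
\end{prop}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:iff}]
If the RTP is endogenous, then $\mu_0^\pm=\bmu$. Conversely, if $\mu_0^\pm\in\cB$, the proposition gives $X'_\rt\le X_\rt$, and hence $X'_\rt=X_\rt$. This is Theorem~\ref{t:iff}.

Now assume (A4), and suppose that the RTP is not endogenous. Let $S$ be the largest coordinate of $X'_\rt-X_\rt$. Since the copies are exchangeable, $s_*:=\operatorname{ess\,sup}S$ lies in $(0,\infty]$. The sup-distance between $X_\rt\vee(X'_\rt-s)$ and $X_\rt$ is $(S-s)^+$, so $\mu_s^+\to\bmu$ as $s\nearrow s_*$. By exchangeability, $\mu_s^-\to\bmu$ too. Both laws satisfy the tail bounds of (A4), because the corresponding vectors lie between $X_\rt\wedge X'_\rt$ and $X_\rt\vee X'_\rt$. Hence $\mu_s^\pm\in\cB$ for some $s<s_*$. The proposition gives $S\le s$ almost surely, a contradiction.
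\end{proof}

For the rest of this section, fix $s$ with $\mu_s^\pm\in\cB$. Put $a=\tc(\mu_s^+)$ and $b=-\tc(\mu_s^-)$. Both are non-negative, since $\mu_s^-\preceq\bmu\preceq\mu_s^+$.

\paragraph{One doubling --}

\begin{lem}\label{l:hull}
The sequence $\mR^n(X\vee(X'-s))$ increases to a family $Z$, and the sequence $\mR^n(X\wedge(X'+s))$ decreases to a family $W$. Both $Z-a$ and $W+b$ are invariant RTPs with marginal $\bmu$. In particular, their root values have conditional law $\eta$ given $\mF$.
\end{lem}

\begin{proof}
Put $Z^n=\mR^n(X\vee(X'-s))$. By \eqref{eq:lattice} and (A2) we have $Z^1\ge Z^0$, so the sequence increases by (A1). Its limit $Z$ is covariant and has law $\lim\Phi^n[\mu_s^+]=\bmu_a$. From $Z^{n+1}=\mR Z^n\le\mR Z$ we get $Z\le\mR Z$. Both sides have law $\bmu_a$, so they are equal almost surely. Thus $Z-a$ is an invariant RTP with marginal $\bmu$, and $(Z-a,\xi)$ has the law of $(X,\xi)$. The proof for $W$ is symmetric.
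\end{proof}

If $a=0$, the two ends of the inequality $X\le X\vee(X'-s)\le Z$ have the same law, so $X'\le X+s$. If $b=0$, we obtain $X\le X'+s$ in the same way, and we exchange the copies. To prove Proposition~\ref{p:main}, it remains to exclude the case
\[
a>0\quad\text{and}\quad b>0,
\]
which we assume from now on.

\begin{dfn}
Let $\kappa\in\cP_0$, and let $Y,Y'$ be independent with law $\kappa$. The \emph{doubling operators} are
\[
D_+\kappa=\text{law of }\bigl(Y\vee(Y'-s)\bigr)-a,\qquad D_-\kappa=\text{law of }\bigl(Y\wedge(Y'+s)\bigr)+b.
\]
\end{dfn}

They preserve $\preceq$ and commute with translations. Conditioning the inequalities $X\vee(X'-s)\le Z$ and $W\le X\wedge(X'+s)$ on $\mF$, we get from Lemma~\ref{l:hull} that
\begin{equation}\label{eq:eta}
D_+\eta\preceq\eta\preceq D_-\eta\qquad\text{almost surely.}
\end{equation}

\paragraph{Many doublings --}
Take copies $X^w$ indexed by the words $w\in\{0,1\}^j$, and let $|w|$ be the number of ones in $w$. Define
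\[
M_j^+=\bigvee_w\bigl(X^w-s|w|\bigr)-ja,\qquad M_j^-=\bigwedge_w\bigl(X^w+s|w|\bigr)+jb,\qquad\alpha_j^\pm=\law(M_j^\pm).
\]
By induction on $j$, the root value of $M_j^\pm$ has conditional law $D_\pm^j\eta$. Hence $\alpha_j^\pm=\bE[D_\pm^j\eta]$, and $\alpha_0^\pm=\bmu$. By \eqref{eq:lattice} we have $\mR M_j^-\le M_j^-$, so
\begin{equation}\label{eq:super}
\Phi[\alpha_j^-]\preceq\alpha_j^-.
\end{equation}

\begin{lem}\label{l:many}
Let $\sigma\in\cP_0$ and $j\ge0$.
\begin{enumerate}[\upshape(i)]
\item If $\Phi[\sigma]\preceq\sigma$ and $\alpha_j^+\preceq\sigma$, then $\bmu\preceq\sigma$.
\item If $\sigma\preceq\Phi[\sigma]$ and $\sigma\preceq\alpha_j^-$, then $\sigma\preceq\bmu$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i); the proof of (ii) is symmetric. It is enough to show that $\alpha_j^+\preceq\sigma$ implies $\alpha_{j-1}^+\preceq\sigma$ for $j\ge1$. Group the copies in pairs $(X^{w0},X^{w1})$, with $w\in\{0,1\}^{j-1}$. By \eqref{eq:lattice},
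\[
\mR^nM_j^+\ge\bigvee_w\Bigl(\mR^n\bigl(X^{w0}\vee(X^{w1}-s)\bigr)-s|w|\Bigr)-ja.
\]
The left side has law $\Phi^n[\alpha_j^+]\preceq\Phi^n[\sigma]\preceq\sigma$. As $n\to\infty$, the right side increases to
\[
\bigvee_w\bigl((Z^w-a)-s|w|\bigr)-(j-1)a,
\]
where $Z^w$ is obtained from the pair $w$ by Lemma~\ref{l:hull}. Each $Z^w$ is a function of its own pair and of the environment. So, given $\mF$, the vectors $Z_\rt^w-a$ are independent with law $\eta$. The last display therefore has law $\alpha_{j-1}^+$, and $\alpha_{j-1}^+\preceq\sigma$.
\end{proof}

The remaining ingredient involves neither the tree nor the function $R$.

\begin{prop}\label{p:comparison}
Given $a,b>0$, $s\ge0$ and $r\ge1$, there is an integer $j$ such that every $\kappa\in\cP_0$ with $D_+\kappa\preceq\kappa\preceq D_-\kappa$ satisfies
\[
T_1D_+^j\kappa\preceq D_-^j\kappa.
\]
\end{prop}

\paragraph{Proposition \ref{p:comparison} implies Proposition \ref{p:main} --}
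By \eqref{eq:eta}, Proposition~\ref{p:comparison} applies almost surely to $\kappa=\eta$, with a non-random $j$. Averaging over the environment gives $\alpha_j^+\preceq T_{-1}\alpha_j^-$. By \eqref{eq:super} and (A2), Lemma~\ref{l:many}(i) applies to $\sigma=T_{-1}\alpha_j^-$, and yields $\bmu_1\preceq\alpha_j^-$. Since $\bmu_1$ is a solution, Lemma~\ref{l:many}(ii) now gives $\bmu_1\preceq\bmu$. This is impossible for a law on $\R^r$, so $a$ and $b$ cannot both be positive.\qed

\section{Proposition \ref{p:comparison}: comparing maxima with minima}\label{s:comparison}

Let $\kappa$ be as in the statement. Write $\Max_N\kappa$ and $\Min_N\kappa$ for the laws of the maximum and the minimum of $N$ independent vectors with law $\kappa$. Put $h=s+\max(a,b)$.

\paragraph{Doubly exponential tails --}
Since $Y\vee Y'\le(Y\vee(Y'-s))+s$, we have $\Max_2\kappa\preceq T_{a+s}D_+\kappa\preceq T_h\kappa$. Similarly, $T_{-h}\kappa\preceq\Min_2\kappa$. By induction,
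\begin{equation}\label{eq:iter}
\Max_{2^i}\kappa\preceq T_{ih}\kappa,\qquad T_{-ih}\kappa\preceq\Min_{2^i}\kappa\qquad(i\ge0).
\end{equation}
Fix an increasing Borel set $G\subset\R^r$, and put $p(y)=\kappa(G+y)$. This is a non-increasing function of $y\in\R$. If the minimum of some vectors lies in $G+y$, then all of them do. If their maximum lies outside $G+y$, then all of them do. So \eqref{eq:iter} gives
\begin{equation}\label{eq:tails}
p(y+ih)\le p(y)^{2^i},\qquad 1-p(y-ih)\le\bigl(1-p(y)\bigr)^{2^i}.
\end{equation}

\paragraph{A union bound --}
The maximum of $N$ vectors in $\R^r$ is the maximum of at most $r$ of them, one for each coordinate. There are at most $N^r$ such subcollections. By \eqref{eq:iter} with $i=r$, the maximum of each has law $\preceq T_{rh}\kappa$. The same argument applies to minima, so
\begin{equation}\label{eq:union}
\Max_N\kappa\,(G+y)\le N^r\,p(y-rh),\qquad 1-\Min_N\kappa\,(G+y)\le N^r\bigl(1-p(y+rh)\bigr).
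\end{equation}

\paragraph{The comparison --}
Choose integers $i,j$ with
\[
2^i\ge jr+1,\qquad j\min(a,b)\ge(i+r)h+1.
\]
For instance, take $j$ large and $i=\lceil\log_2(jr+1)\rceil$. The choice depends only on $a,b,s,r$. With $N=2^j$, the first condition gives
\begin{equation}\label{eq:small}
N^rz^{2^i}\le z\qquad\text{for }0\le z\le\tfrac12.
\end{equation}
We must show that $D_+^j\kappa\,(G)\le D_-^j\kappa\,(G+1)$. Iterating the hypothesis gives $D_+^j\kappa\preceq\kappa\preceq D_-^j\kappa$, so
\begin{equation}\label{eq:easy}
D_+^j\kappa\,(G)\le p(0),\qquad D_-^j\kappa\,(G+1)\ge p(1).
\end{equation}
Since $s\ge0$, we also have $D_+^j\kappa\preceq T_{-ja}\Max_N\kappa$ and $T_{jb}\Min_N\kappa\preceq D_-^j\kappa$.

Suppose first that $p(1)\le\frac12$. By \eqref{eq:union}, the choice of $j$, \eqref{eq:tails} and \eqref{eq:small},
\[
D_+^j\kappa\,(G)\le N^rp(ja-rh)\le N^rp(1+ih)\le N^rp(1)^{2^i}\le p(1).
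\]
The second inequality in \eqref{eq:easy} finishes this case.

Suppose now that $p(1)>\frac12$, so that $1-p(0)<\frac12$. The same four facts give
\[
1-D_-^j\kappa\,(G+1)\le N^r\bigl(1-p(1-jb+rh)\bigr)\le N^r\bigl(1-p(-ih)\bigr)\le N^r\bigl(1-p(0)\bigr)^{2^i}\le1-p(0).
\]
The first inequality in \eqref{eq:easy} finishes this case. This proves Proposition~\ref{p:comparison}, and with it Theorems~\ref{t:main} and~\ref{t:iff}.\qed

\section{Cut-offs}\label{s:cut}

In this section, $a$ and $b$ denote heights of cut-offs.

\paragraph{Upper cut-offs: proof of Theorem \ref{t:cut}(i) --}
The dynamics of centers used below comes from \cite[\S\,4]{KT}. We couple it directly with $X$, which makes (C3) unnecessary.

Put $c_0=\tc(\delta_0)$. The function $\Delta$ is non-negative and non-increasing, so by the hypothesis it tends to $0$ at $+\infty$. Since $\Phi_a[\bmu]\preceq\delta_a$, we have $\Delta(a)\ge-a-c_0$. By (A2),
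\[
\tc(\Phi_a[\bmu_c])=c-\Delta(a-c).
\]

Call a pair $(u,v)\in\R^2$ \emph{reachable} if there are covariant families $U,V$ such that $V$ depends only on the environment, $U\le X\wedge V$, and $\law(U),\law(V)$ are elements of $\cQ$ as close as we wish to $\bmu_u,\bmu_v$ for $d_\cQ$. A reachable pair satisfies $u\le\min(0,v)$.

Taking $U=\mR^n(X\wedge b)$ and $V=\mR^n(b)$ with $n$ large, we see that $(-\Delta(b),\,b+c_0)$ is reachable for every $b$. Moreover, if $(u,v)$ is reachable, then so is
\begin{equation}\label{eq:step}
\bigl(u-\Delta(a-u),\ v-\Delta(a-v)\bigr)
\end{equation}
for every $a$. Indeed, replace $U,V$ by $\mR^n((\mR U)\wedge a)$ and $\mR^n((\mR V)\wedge a)$. The inequalities persist. To control the laws, first choose $n$ large by (C2), and then use the continuity of $\Phi^n\circ\Phi_a$ at $\bmu_u$ and $\bmu_v$.

Fix $\eps>0$. Choose $b$ with $\Delta(b)\le\eps$ and $v_0:=b+c_0>\eps$. There is a height $a$ such that
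\begin{equation}\label{eq:ratio}
\Delta(a-\eps)>0,\qquad\Delta(a)\le\eps,\qquad\Delta(a)\le\frac{\eps}{v_0}\,\Delta(a-\eps).
\end{equation}
If $\Delta$ vanishes somewhere, its zero set is a half-line, and we take $a$ in it with $a-\eps$ outside it. If $\Delta$ never vanishes and \eqref{eq:ratio} has no solution, then $\Delta(a)>(\eps/v_0)\Delta(a-\eps)$ for all large $a$. By monotonicity, $\Delta$ then has an exponential lower bound, contrary to the hypothesis.

Start from $(-\Delta(b),v_0)$, and repeat \eqref{eq:step} as long as $v>\eps$. Each step lowers $v$ by at least $\Delta(a-\eps)$. It lowers $u$ by at most $\Delta(a)$, because $u\le0$. There are at most $1+v_0/\Delta(a-\eps)$ steps, so by \eqref{eq:ratio} we stop at a reachable pair with $-3\eps\le u\le v\le\eps$.

Letting $\eps\to0$, we obtain families $U^n\le X\wedge V^n$ such that $V^n_\rt$ is $\mF$-measurable and both $\law(U^n)$ and $\law(V^n)$ converge weakly to $\bmu$. The non-negative variables $\arctan X_\rt-\arctan U^n_\rt$ and $\arctan V^n_\rt-\arctan U^n_\rt$ have expectations tending to zero. Hence $V^n_\rt\to X_\rt$ in probability, and $X_\rt$ is $\mF$-measurable.\qed

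\paragraph{A counterexample: proof of Theorem \ref{t:cut}(ii) --}
Let $e^{\beta\xi}$ be a standard exponential variable, and define
\[
R(x_1,x_2,\dots;\xi)=\min\Bigl(\min(x_1,x_2)+\beta^{-1}\log2,\ \ \xi+\limsup_{i\to\infty}x_i\Bigr).
\]
Assumptions (A1) and (A2) hold. For $(u,v)\in[0,\infty)^2\setminus\{(0,0)\}$, let $\nu_{u,v}$ be the law of a real variable $Y$ with
\[
\bP(e^{\beta Y}>z)=e^{-uz}\,\mathbf 1_{\{vz<1\}}\qquad(z>0).
\]
Let $\cQ$ be the set of these laws, with the Euclidean distance on the parameters. Convergence of the parameters implies weak convergence, and $\delta_a=\nu_{0,e^{-\beta a}}$.

For an i.i.d.\ sequence with law $\nu_{u,v}$, we have $\limsup e^{\beta Y_i}=1/v$ almost surely, where $1/0=\infty$. Therefore
\[
\bP(e^{\beta R}>z)=\bigl(e^{-uz/2}\,\mathbf 1_{\{vz<2\}}\bigr)^2e^{-vz}.
\]
This gives
\[
\Phi[\nu_{u,v}]=\nu_{u+v,\;v/2},\qquad\Phi_a[\nu_{u,v}]=\nu_{u+v,\;\max(v/2,\,e^{-\beta a})},\qquad T_c\nu_{u,v}=\nu_{e^{-\beta c}u,\;e^{-\beta c}v}.
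\]
So $\bmu=\nu_{1,0}$ is a solution, and (C1) holds. The quantity $u+2v$ is conserved by $\Phi$, while $v$ is halved. Hence $\Phi^n[\nu_{u,v}]\to\nu_{u+2v,0}$, uniformly on compact sets of parameters, and
\[
\tc(\nu_{u,v})=-\beta^{-1}\log(u+2v).
\]
This proves (C2), and (C3) with the neighbourhood $\{|u-1|\le\frac12,\ v\le\frac12\}$. Since $\Phi_a[\bmu]=\nu_{1,e^{-\beta a}}$, we get $\Delta(a)=\beta^{-1}\log(1+2e^{-\beta a})$.

In the invariant RTP with marginal $\bmu$, every upper limit equals $+\infty$. Thus
\[
X_t=\min(X_{t1},X_{t2})+\beta^{-1}\log2.
\]
For every $n$, the root value is a function of the values at depth $n$ alone, so it is independent of $\mF_n$. Hence it is independent of $\mF$. Its law is not a Dirac mass, so the process is not endogenous.\qed

\paragraph{Cut-offs from both sides: proof of Theorem \ref{t:cut}(iii) --}
Let $d<\infty$. By (A3), for almost every $\xi$ the map $R(\cdot\,;\xi)$ is finite at some point of $(\R^r)^d$. By (A1) and (A2), it is then finite and $1$-Lipschitz for the sup-norm on all of $(\R^r)^d$. In particular, $\Phi$ is a continuous map of $\cP_0$. The next lemma adapts an argument from \cite[Thm.~11]{AB}.

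\begin{lem}\label{l:joint}
Let $d<\infty$, and let $\nu\in\cB\cap\cP_0$ have center $c$. Let $V=\{V_t\}$ be i.i.d.\ with law $\nu$ and independent of $(X,\xi)$, and put $Y_n=(\mR^nV)_\rt$. Then $(X_\rt,Y_n)$ converges in law to $(X_\rt,X'_\rt+c)$.
\end{lem}

\begin{proof}
Let $f,g$ be bounded and continuous. Put $H=\bE[f(X_\rt)\mid\mF]$ and $H_\ell=\bE[f(X_\rt)\mid\mF_\ell]$. We have $\bE[f(X_\rt)g(Y_n)]=\bE[Hg(Y_n)]$. For $n\ge\ell$, the values of $\mR^{n-\ell}V$ at depth $\ell$ are i.i.d.\ with law $\Phi^{n-\ell}[\nu]$, and independent of $\mF_\ell$. Given $\mF_\ell$, the root value is a continuous function of them. So for fixed $\ell$,
\[
\bE[H_\ell\,g(Y_n)]\longrightarrow\bE[H_\ell\,g(X_\rt+c)].
\]
Since $H_\ell\to H$ in $L^1$, it follows that $\bE[Hg(Y_n)]\to\bE[Hg(X_\rt+c)]=\bE[f(X_\rt)g(X'_\rt+c)]$. The pairs $(X_\rt,Y_n)$ are tight, and the lemma follows.
\end{proof}

The limit of the orbit of $\delta_0$ in $\cP_0$ is a solution, so it equals $\bmu_{c_0}$ for some $c_0$. Put $\sigma_n=\Phi^n[\law(X\vee0)]$. By \eqref{eq:lattice}, $X\vee\mR^n(0)\le\mR^n(X\vee0)$. Therefore
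\[
\Phi^\ell\bigl[\law(X\vee\mR^n(0))\bigr]\preceq\sigma_{n+\ell}\qquad(n,\ell\ge0).
\]
Let $n\to\infty$, using Lemma~\ref{l:joint} with $\nu=\delta_0$. Since $\{\sigma_n\}$ is tight, the upper tails of the coordinates under $\Phi^\ell[\law(X\vee(X'+c_0))]$ tend to zero uniformly in $\ell$. The same holds for $\Phi^\ell[\mu_0^+]$, because $X\vee X'\le(X\vee(X'+c_0))+|c_0|$.

The orbit of $\mu_0^+$ is increasing by \eqref{eq:lattice}, so it converges in $\cP_0$. By continuity the limit is a solution, and by uniqueness it is a translate of $\bmu$. Symmetrically, $\mu_0^-\in\cB$. Theorem~\ref{t:iff} concludes the proof.\qed

\begin{rem}
Let $d<\infty$, and assume the hypotheses of Theorem~\ref{t:main}. Then $X'_\rt=X_\rt$, so Lemma~\ref{l:joint} shows that $Y_n\to X_\rt+c$ in probability. Thus, for i.i.d.\ boundary conditions in the basin, convergence in law of the recursion implies convergence in probability.
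\end{rem}

\section{Random metrics and mean-field optimization}\label{s:ex}

\paragraph{Hierarchical graphs --}
Let $\Gamma$ be a finite connected graph with two marked vertices. It is \emph{non-pivotal} if no edge joins the marked vertices and no edge is a bridge. In logarithmic coordinates, the distance between the marked vertices in the cascade metric obeys the RDE with
\[
R(\{x_e\};\xi)=\xi+\log\min_\pi\sum_{e\in\pi}e^{x_e},
\]
where $\pi$ runs over the paths between them. Assumptions (A1) and (A2) are clear.

Suppose that $\xi$ has a continuous positive density tending to zero at infinity. Khristoforov, Kleptsyn and Triestino proved the following (\cite[Thms.~1, 2 and \S\,8]{KKT}; see also \cite[\S\,5]{KT}). After a suitable constant is added to $\xi$, there is a solution $\bmu\in\cP_0$, and the orbit of every law in $\cP_0$ converges to a translate of $\bmu$. This gives (A3) and (A4), and Theorem~\ref{t:ex}(i) follows from Theorem~\ref{t:main}.

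\paragraph{Minimum weight $k$-factors --}
Let $\{\xi_i\}$ be a Poisson process of unit intensity on $(0,\infty)$. The equation is
\begin{equation}\label{eq:factor}
X\stackrel{d}{=}\inf\bigl\{y:\ \xi_i-X_i\le y\text{ for at least $k$ indices }i\bigr\}.
\end{equation}
Let $\Psi$ be the associated operator. Khandwawala \cite[Thm.~1]{K} proved that \eqref{eq:factor} has a unique solution $\bmu$ on $\R$. He also proved that $\Psi^{2n}[\nu]$ converges weakly to a translate of $\bmu$ for every law $\nu$ on $\R$ with
\begin{equation}\label{eq:int}
\int_0^\infty\nu\bigl((y,\infty)\bigr)\,dy<\infty.
\end{equation}
The law $\bmu$ satisfies \eqref{eq:int}, since otherwise the right side of \eqref{eq:factor} would be $-\infty$. Hence so does every law whose tails are at most twice those of $\bmu$.

The right side of \eqref{eq:factor} is non-increasing in the $X_i$, and it decreases by $c$ when all of them increase by $c$. Two steps of the recursion therefore define a function $R$ satisfying (A1)--(A4), with $\Phi=\Psi^2$. Its invariant RTP is the original process restricted to the even levels, and its environment generates the same $\sigma$-field. Theorem~\ref{t:ex}(ii) follows from Theorem~\ref{t:main}.

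\section*{Concluding remarks}

\begin{rem}
In Theorems~\ref{t:main} and~\ref{t:iff}, the limits must be translates of $\bmu$; convergence to arbitrary solutions is not enough. For $R(x_1,x_2;\xi)=x_\xi$ with $\xi$ uniform on $\{1,2\}$, every law is a solution, and only the Dirac masses are endogenous. Also, both laws are needed in Theorem~\ref{t:iff}. In the example of Theorem~\ref{t:cut}(ii), the law of $X_\rt\wedge X'_\rt$ is itself a translate of $\bmu$.
\end{rem}

\begin{rem}
That example has infinitely many variables, and its function $R$ is not continuous for the product topology. Both features are allowed in \cite{KT}. We do not know whether (C4) can be deleted when $d$ is finite, without the additional hypotheses of Theorem~\ref{t:cut}(iii).
\end{rem}

\end{document}
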